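\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\an}{\mathcal{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\Osp}{\Omega^{\mathrm{sp}}}
\newcommand{\Ov}{\Omega^{\mathrm{v}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{\bf Optimal radii of convergence and sets of analyticity\\ for slice regular functions}
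\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentili and Stoppato proved that a slice regular function on a quaternionic domain $\Omega$ expands into a power series in every $\sigma$-ball contained in $\Omega$, and that it is quaternionic analytic in a certain subset $\an(\Omega)$. This subset is optimal for balls centered at $0$, but not in general. We determine the optimal radius of convergence at each point, and the optimal set of analyticity, for every domain and indeed for every slice-open set. A single function attains both.

For a Euclidean domain the answer is read off a Riemann domain built from the slices of $\Omega$. This also gives a necessary and sufficient condition for all regular functions to extend to the symmetric completion. In general the answer is read off a sheaf of linear relations among the slices. Sharpness rests on a theorem in one complex variable: every sheaf of vector spaces with unique continuation and stalks of countable dimension is isomorphic to a sheaf of holomorphic functions that is closed under analytic continuation.
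\end{abstract}

\section{Introduction}

Let $\hh$ be the algebra of quaternions, let $\s=\{q\in\hh:q^2=-1\}$, and let $L_I=\rr+I\rr$ for $I\in\s$. We identify $\cc$ with $L_i$ and write $z_I=x+Iy$ for $z=x+iy$. Following \cite{DRS}, a set $\Omega\subseteq\hh$ is \emph{slice-open} if each slice $\Omega\cap L_I$ is open in $L_I$. A function $f:\Omega\to\hh$ is \emph{(slice) regular} if, for each $I$, the map $z\mapsto f(z_I)$ is $C^1$ and is annihilated by $\partial_x+I\partial_y$ (see \cite{GStr}).

The power series of this theory were studied by Gentili and Stoppato in \cite{GS}. They have the form $\sum_{n\in\nn}(q-p)^{*n}a_n$, where $(q-p)^{*n}=\sum_k\binom nk q^k(-p)^{n-k}$. Their convergence is governed by the distance $\sigma$, which equals $|q-p|$ if $p,q$ lie in a common $L_I$ and
$$\sigma(q,p)=\sqrt{(\re q-\re p)^2+(|\im q|+|\im p|)^2}$$
otherwise. If $1/R=\limsup|a_n|^{1/n}$, the series converges in the $\sigma$-ball $\Sigma(p,R)$ and diverges where $\sigma(q,p)>R$. In terms of discs $\Delta(z,R)\subseteq\cc$ and lenses $\Lambda(z,R)=\Delta(z,R)\cap\Delta(\bar z,R)$,
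$$\Sigma(z_I,R)=\{w_I:w\in\Delta(z,R)\}\cup\{w_J:w\in\Lambda(z,R),\ J\in\s\}.$$
This is a Euclidean neighborhood of $p=z_I$ exactly when $R>2|\im p|$.

\begin{definition}
Let $f$ be regular on $\Omega$ and let $p\in\Omega$. The \emph{Taylor series} of $f$ at $p$ is the series above with $a_n=\partial_x^nf(p)/n!$, and $R_f(p)$ is its radius $R$. The function $f$ is \emph{quaternionic analytic} at $p$ if it is the sum of a power series centered at $p$ (necessarily its Taylor series) in a Euclidean neighborhood of $p$ contained in $\Omega$.
\end{definition}

Set $\delta_\Omega(p)=\sigma(p,\hh\setminus\Omega)$. The main results of \cite{GS} state that a regular function on a domain $\Omega$ is the sum of its Taylor series in $\Sigma(p,\delta_\Omega(p))$. It is therefore $\sigma$-analytic, and it is quaternionic analytic in
$$\an(\Omega)=\{p\in\Omega:2|\im p|<\delta_\Omega(p)\}.$$
A lacunary series shows that $\an(\Omega)$ cannot be enlarged when $\Omega$ is a ball centered at $0$. For other domains it can. For instance, every regular function on $\Omega=\hh\setminus\{i\}$ extends to $\hh$ (see corollary \ref{extension}) and is thus analytic everywhere, while $\an(\Omega)$ contains no point of $\s$.

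It is tempting to replace $\Omega$ by its \emph{symmetric completion} $\widetilde\Omega=\{z_J:J\in\s,\ z_I\in\Omega\text{ for some }I\}$, as suggested by \cite{CGSS}. However, Dou and Ren \cite{DR} found a regular function on a slice domain that does not extend to $\widetilde\Omega$, and they introduced envelopes of regularity, defined through the continuation of functions. Extension to $\widetilde\Omega$ was then proven for \emph{simple} domains by Gentili and Stoppato \cite{GS21}, and for the wider class of \emph{hinged} domains by Ghiloni and Stoppato \cite{GhS}. At the opposite extreme, Dou, Jin, Ren and Sabadini \cite{DJRS} proved a Cartan--Thullen theorem: the slice-open sets that are domains of existence are exactly the \emph{2-path-symmetric} ones. The expansions of \cite{GS} have also been developed in other directions, such as spherical series \cite{Sto} and alternative algebras \cite{GP}, which we do not pursue.

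These results cover the sets from which everything extends to $\widetilde\Omega$ for a known reason, and the sets from which nothing extends. Here we treat all sets. In section \ref{secsheaf} we attach to a slice-open $\Omega$ a function $\rho_\Omega:\Omega\to(0,+\infty]$ and a subset $\an^*(\Omega)$. Their construction involves only the slices of $\Omega$ and linear algebra, and no functions. Our main result, proven in section \ref{secmain}, is the following.

\begin{theorem}\label{main}
Let $\Omega\subseteq\hh$ be any slice-open set.
\begin{enumerate}
\item Every regular function $f$ on $\Omega$ satisfies $R_f\geq\rho_\Omega$ and is quaternionic analytic at every point of $\an^*(\Omega)$.
\item There is a regular function $f$ on $\Omega$ that satisfies $R_f(p)=\rho_\Omega(p)$ for all $p\in\Omega$ and is quaternionic analytic at no point outside $\an^*(\Omega)$.
\end{enumerate}
\end{theorem}

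In the same section we find the exact set where the expansion at $p$ represents all regular functions. We also show that $\rho_\Omega=\delta_\Omega$ precisely in the 2-path-symmetric case, which recovers the characterization of \cite{DJRS} in terms of radii. An example shows that linear algebra cannot be avoided: $\rho_\Omega$ may jump when six imaginary units satisfy an algebraic equation, although the shapes of the slices do not change.

For Euclidean open sets the answer is topological. In section \ref{seceuclid} we glue the components of the slices that meet $\rr$ into a Riemann domain $X$ over $\cc$, and we prove the next statement.

\begin{theorem}\label{euclid}
Let $\Omega$ be open in $\hh$. If $p$ can be joined to $\rr$ within a slice of $\Omega$, then $\rho_\Omega(p)$ is the radius of the largest schlicht disc of $X$ centered at the point defined by $p$. Moreover, $\an^*(\Omega)$ is open and
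$$\an^*(\Omega)=\{p\in\Omega:2|\im p|<\rho_\Omega(p)\}.$$
\end{theorem}

We deduce a necessary and sufficient condition for extension to $\widetilde\Omega$. We also compute $\an^*(\Omega)$ for a slice domain with $\an(\Omega)\subsetneq\an^*(\Omega)\subsetneq\Omega\cap\an(\widetilde\Omega)$.

The substantial part of theorem \ref{main} is the second. Let $\oo$ be the sheaf of holomorphic functions on $\cc$. We call a sheaf $V$ of complex vector spaces on $\cc$ \emph{admissible} if its stalks have at most countable dimension and if a section over a connected open set vanishes as soon as one of its germs does. Sections \ref{secinterp} and \ref{secembed} are devoted to the following result.

\begin{theorem}\label{embed}
Every admissible sheaf $V$ has an injective morphism $\phi:V\to\oo$ with the following property: if $v\in V_z$ and $\phi(v)$ extends holomorphically to a disc centered at $z$, then $v$ extends to a section of $V$ over that disc.
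\end{theorem}

For the sheaf spanned by the sheets of a Riemann domain, this belongs to the classical theory of Behnke and Stein \cite{BS}. The proof in general adapts Malgrange's duality method \cite{Mal}.

\section{Linear relations among the slices}\label{secsheaf}

We regard $\hh$ as a left vector space over $\cc$, and we set $\pr(a+bj)=a$ for $a,b\in\cc$. The complex lines of $\hh$ are the spaces
$$\ell_I=\{c\in\hh:ic=cI\},\qquad I\in\s,$$
since $c\neq0$ lies in $\ell_I$ exactly when $I=c^{-1}ic$. Note that $\ell_{-I}=j\ell_I$. For a function $f$ and $c\in\ell_I$, put
$$f_c(z)=c\,f(z_I).$$
Then $f$ is regular if and only if every $f_c$ is a holomorphic $\hh$-valued function. We have $f_{jc}(\bar z)=jf_c(z)$. For $c\neq0$, the number $R_f(z_I)$ is the radius of convergence of $f_c$ at $z$.

If $P(q)=\sum q^kb_k$ is a polynomial, then $P_d(w)=\sum w^kdb_k$ is linear in $d\in\hh$. Passing to the limit, the sum $h$ of a power series centered at $z_I$, with radius at least $R$, satisfies
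\begin{equation}\label{series}
h_c(w)=\sum_{n\in\nn}(w-z)^nca_n\ \text{ in }\Delta(z,R),\qquad
h_{\alpha c+\beta jc}=\alpha h_c+\beta h_{jc}\ \text{ in }\Lambda(z,R)
\end{equation}
for $0\neq c\in\ell_I$ and $\alpha,\beta\in\cc$.

Fix a slice-open set $\Omega$. Let $D_I$ be the union of the components of $\{z\in\cc:z_I\in\Omega\}$ that meet $\rr$, and let $\Osp=\{z_I:I\in\s,\ z\in D_I\}$. The set $D_{-I}$ is the mirror image of $D_I$. (In \cite{GhS}, a domain with $\Omega=\Osp$ is called \emph{speared}.) The rest of $\Omega$ is a disjoint union of components of slices that miss $\rr$, which we call \emph{free components}. A regular function can be prescribed independently on $\Osp$ and on each free component.

\begin{lemma}\label{scalar}
For all $I\in\s$ and $c\in\ell_I$, let $g_c\in\oo(D_I)$ depend linearly on $c\in\ell_I$. Suppose that $c\mapsto g_c(x)$ is $\cc$-linear on $\hh$ for each $x\in\Omega\cap\rr$. Then there is a unique regular $f$ on $\Osp$ with $\pr f_c=g_c$ for all $c$.
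\end{lemma}

\begin{proof}
Since $q=\pr(q)-\overline{\pr(jq)}\,j$ for all $q\in\hh$, the only candidate is
$$f(z_I)=c^{-1}\big(g_c(z)-\overline{g_{jc}(\bar z)}\,j\big),\qquad 0\neq c\in\ell_I.$$
The right-hand side is unchanged if $c$ is multiplied by a nonzero complex number, or if $(z,c)$ is replaced by $(\bar z,jc)$. At a real point $x$, linearity gives a quaternion $q$ with $g_c(x)=\pr(cq)$ for all $c$, and the right-hand side equals $q$. Hence $f$ is well defined, and each $f_c$ is holomorphic.
\end{proof}

We now record the linear relations that the functions $f_c$ are forced to satisfy. Let $M=\bigoplus_{I\in\s}\ell_I$. For $m=(m_I)\in M$ and $z\in\cc$, set
$$\eps(m)=\sum_Im_I\in\hh,\qquad D_m=\bigcap_{m_I\neq0}D_I,\qquad M_z=\{m\in M:z\in D_m\},$$
with $D_0=\cc$. For $c\in\ell_I$, let $\langle c\rangle\in M$ have $c$ as its only entry.

\begin{definition}
Let $(N_z)_{z\in\cc}$ be the smallest family of subspaces $N_z\subseteq M_z$ such that:
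\begin{itemize}
\item[(R1)] if $x\in\rr$, $m\in M_x$ and $\eps(m)=0$, then $m\in N_x$;
\item[(R2)] if $m\in N_z$, then $m\in N_w$ for all $w$ in the component of $D_m$ containing $z$.
\end{itemize}
Put $V_z=M_z/N_z$. Write $[m]_z$ for the class of $m$, and $[c]_z$ for the class of $\langle c\rangle$. The \emph{sheaf of $\Omega$} is the sheaf $V$ whose sections are locally of the form $w\mapsto[m]_w$.
\end{definition}

By (R2), the stalks of $V$ are the spaces $V_z$. We write $s_w$ for the germ at $w$ of a section $s$. One application of each rule gives the representation formula along paths of \cite{DRS}. Further relations arise because a slice may cancel out of a linear combination, after which (R2) carries the relation farther.

\begin{prop}\label{basic}
The sheaf $V$ of $\Omega$ has the following properties.
\begin{enumerate}
\item It is admissible.
\item The map $\eps$ induces linear maps $V_z\to\hh$, which are locally constant along sections and injective for real $z$.
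\item There is an antilinear operation $s\mapsto s^*$, from sections over $U$ to sections over the mirror image of $U$, with $[c]^*=[jc]$ and $\eps(s^*)=j\eps(s)$.
\item A regular $f$ assigns to each section $s$ a holomorphic function $f_s$, linearly and compatibly with restrictions, so that $f_{[c]}=f_c$. Every morphism $V\to\oo$ has the form $s\mapsto\pr f_s$ for some regular $f$ on $\Osp$.
\end{enumerate}
\end{prop}

\begin{proof}
1. By (R2), a section $[m]$ over a disc vanishes everywhere or nowhere, which gives unique continuation. Fix $z$, and consider the countably many polygonal paths $\gamma$ that go from a rational real point to $z$ and whose other vertices have rational coordinates. If $z\in D_I$, one of them lies in $D_I$. For a fixed $\gamma$, every $m$ with $\gamma\subset D_m$ and $\eps(m)=0$ belongs to $N_z$. Thus the classes $[m]_z$ with $\gamma\subset D_m$ form a space of dimension at most $2$, and these spaces span $V_z$.

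2. The family $M_z\cap\ker\eps$ satisfies both rules, so it contains $N_z$. For real $z$ it equals $N_z$.

3. Define $jm$ by $(jm)_{-I}=jm_I$. The family $jN_{\bar z}$ satisfies both rules, whence $jN_z\subseteq N_{\bar z}$. Put $[m]^*=[jm]$.

4. Let $f_m=\sum_If_{m_I}$. By the identity theorem, the family $\{m\in M_z:f_m=0\text{ near }z\}$ satisfies both rules, so $f_{[m]}=f_m$ is well defined. Given $\phi:V\to\oo$, lemma \ref{scalar} applies to $g_c=\phi([c])$ because of (R1).
\end{proof}

\begin{definition}\label{rho}
For $p=z_I$ with $z\in D_I$, choose $0\neq c\in\ell_I$. Let $\rho_\Omega(p)$ be the largest $r\leq+\infty$ such that $[c]_z$ extends to a section of $V$ over $\Delta(z,r)$. Let $\Ov$ be the set of those $p\in\Osp$ for which $[c]_z$ extends to a section over a neighborhood of the vertical segment $[z,\re z]$. For $p$ in a free component, let $\rho_\Omega(p)$ be the distance from $p$ to the boundary of that component in its plane. Finally, set
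$$\an^*(\Omega)=\{p\in\operatorname{int}\Ov:2|\im p|<\rho_\Omega(p)\},$$
where the interior is the Euclidean one.
\end{definition}

By property 3, nothing changes if $(z,I)$ is replaced by $(\bar z,-I)$. For real $p$ the choice of $I$ is immaterial too: if $s$ extends $[c]_p$ to a disc centered at $p$, then $\alpha s+\beta s^*$ extends $[\alpha c+\beta jc]_p$. Clearly $\rho_\Omega\geq\delta_\Omega$, and $\rho_\Omega(p)\leq|\im p|$ on free components.

\section{Interpolation on admissible sheaves}\label{secinterp}

In this section and the next, $V$ is an arbitrary admissible sheaf. We first show that it has many morphisms to $\oo$.

\begin{theorem}\label{interp}
For every $\zeta\in\cc$ and every linear form $\lambda$ on $V_\zeta$, there is a morphism $\phi:V\to\oo$ such that $\phi(v)(\zeta)=\lambda(v)$ for all $v\in V_\zeta$.
\end{theorem}

The proof uses two lemmas on the operator $\db=\frac12(\partial_x+i\partial_y)$ acting on $V$-valued functions. A \emph{frame} on a disc $U$ is a finite-dimensional subspace of $V(U)$. It injects into $V_w$ for each $w\in U$. A \emph{field} is a map $w\mapsto u(w)\in V_w$ that vanishes outside a compact set and, near each point, takes its values in some frame. A field is thus locally a function with values in a finite-dimensional space. Near a given point any two frames are contained in a third, so continuity, integrability and the distributional derivative $\db u$ do not depend on the frame.

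Let $\mathcal L$ be the space of fields of class $L^4$, modulo equality almost everywhere. Let $\mathcal C$ be the space of continuous fields $u$ with $\db u\in\mathcal L$. By Weyl's lemma and the identity theorem, if $\db u=0$ in an unbounded connected open set, then $u=0$ there. In particular, $\db$ is injective on $\mathcal C$.

For a closed square $Q$, let $V(Q)$ be the space of sections of $V|_Q$. It injects into every stalk over $Q$, so its dimension is at most countable. A \emph{system} $W$ consists of a dyadic grid and of finite-dimensional subspaces $W_Q\subseteq V(Q)$, one for each closed square of the grid, all but finitely many of which are zero. It defines the reflexive Banach space
$$\mathcal L(W)=\bigoplus_QL^4(Q,W_Q)\subseteq\mathcal L$$
and the space $\mathcal C_W=\{u\in\mathcal C:\db u\in\mathcal L(W)\}$. By compactness, every element of $\mathcal L$ lies in some $\mathcal L(W)$.

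\begin{lemma}\label{hull}
For every system $W$ there is a system $\widehat W$ on the same grid, with $W_Q\subseteq\widehat W_Q$, such that every $u\in\mathcal C_W$ takes its values in $\widehat W_Q$ on each square $Q$.
\end{lemma}

\begin{proof}
Fix $u\in\mathcal C_W$ and a square $Q$, with interior $Q^\circ$. On a small disc $U$ centered at a point of $Q$, choose a frame $E$ that contains $W_Q$ and the values of $u$. The class of $u$ in $E/W_Q$ is holomorphic on the convex set $U\cap Q^\circ$. Hence the span of $W_Q$ and $u(U\cap Q^\circ)$ does not change if $U\cap Q^\circ$ is replaced by any nonempty open subset. These spans therefore agree on overlaps and form a locally constant subsheaf of $V|_Q$, which is constant because $Q$ is simply connected. We obtain a space $T_Q(u)\subseteq V(Q)$ which is spanned by $W_Q$ and the values of $u$ on any nonempty open subset of $Q^\circ$. By continuity, it contains all the values of $u$ on $Q$. Put
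$$\widehat W_Q=\sum_{u\in\mathcal C_W}T_Q(u).$$

It remains to bound the dimensions. Let $K$ be a large square, made of squares of the grid, that contains all $Q$ with $W_Q\neq0$. Every $u\in\mathcal C_W$ vanishes outside $K$, so $\widehat W_Q=0$ for $Q\not\subseteq K$. Now let $Q'$ be the left neighbor of $Q$, and let $\xi$ be the midpoint of their common side. In a disc around $\xi$, the class of $u$ modulo $W_Q+W_{Q'}$ is holomorphic. Its values on the two halves of the disc thus span the same space, and so $T_Q(u)\subseteq T_{Q'}(u)+W_Q$ inside $V_\xi$. Summing over $u$ gives
$$\dim\widehat W_Q\leq\dim\widehat W_{Q'}+\dim W_Q,$$
and we conclude by induction along each row.
\end{proof}

\begin{lemma}\label{estimate}
The subspace $\db\mathcal C_W$ is closed in $\mathcal L(W)$, and $\db u\mapsto\lambda(u(\zeta))$ is a continuous linear form on it.
\end{lemma}

\begin{proof}
Choose norms on the spaces $\widehat W_Q$, and let $\|u\|_\infty=\max_Q\sup_Q|u|$. Take finitely many discs $U_k$ whose concentric halves cover $K$, each with a frame containing $\widehat W_Q$ for all $Q$ that meet $U_k$. For a cutoff function $\chi$ supported in $U_k$, we have $\chi u=\frac1{\pi w}*\db(\chi u)$. By scaling, the $L^{4/3}$ norm of $\frac1w-\frac1{w-t}$ is a constant times $|t|^{1/2}$. Hence, on the half discs, the $C^{1/2}$ norm of $u\in\mathcal C_W$ is at most $C(\|\db u\|_{\mathcal L(W)}+\|u\|_\infty)$.

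We claim that $\|u\|_\infty\leq C'\|\db u\|_{\mathcal L(W)}$ on $\mathcal C_W$. Otherwise there are $u_n$ with $\|u_n\|_\infty=1$ and $\db u_n\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous field $u\neq0$ with $\db u=0$, which is impossible.

The claim gives the continuity of the form. It also shows that, if $\db u_n\to r$ in $\mathcal L(W)$, then $u_n$ converges uniformly to a field $u$ with $\db u=r$.
\end{proof}

\begin{proof}[Proof of theorem \ref{interp}]
There are countably many dyadic squares $Q$, and each $V(Q)$ has a countable basis. We can therefore choose systems $W^n$ such that the spaces $\mathcal L_n=\mathcal L(W^n)$ increase and every $\mathcal L(W)$ is contained in one of them, all inclusions being continuous. Let $\mathcal R_n=\mathcal L_n\cap\db\mathcal C$. Let $\mathcal T_n$ be the set of continuous linear forms $T$ on $\mathcal L_n$ such that
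\begin{equation}\label{dual}
T(\db u)=\lambda(u(\zeta))
\end{equation}
for all $u\in\mathcal C_{W^n}$. By lemma \ref{estimate} and the Hahn--Banach theorem, $\mathcal T_n$ is a nonempty affine space parallel to the annihilator $\mathcal R_n^\perp$.

Restriction maps $\mathcal T_{n+1}$ onto a dense subset of $\mathcal T_n$. Indeed, otherwise reflexivity would give an $r\in\mathcal L_n$ annihilated by $\mathcal R_{n+1}^\perp$ but not by $\mathcal R_n^\perp$. As $\mathcal R_{n+1}$ is closed, we would have $r\in\mathcal R_{n+1}\cap\mathcal L_n=\mathcal R_n$, a contradiction.

We may thus choose $T_n\in\mathcal T_n$ inductively so that $T_{n+1}-T_n$ has norm at most $2^{-n}$ on each of $\mathcal L_1,\dots,\mathcal L_n$. The limit $T$ is a linear form on $\mathcal L$. It is continuous on each $\mathcal L(W)$ and satisfies (\ref{dual}) for all $u\in\mathcal C$.

For a section $s\in V(U)$, the formula $t_s(\chi)=T(\chi s)$, with $\chi\in C_c^\infty(U)$, defines a distribution on $U$. It is linear in $s$ and compatible with restrictions. By (\ref{dual}), $t_s$ is holomorphic if $\zeta\notin U$. If $\zeta\in U$, then $\db t_s$ is $-\lambda(s_\zeta)$ times the Dirac mass at $\zeta$, so that $t_s+\frac{\lambda(s_\zeta)}{\pi(w-\zeta)}$ is holomorphic. The morphism $\phi(s)=-\pi(w-\zeta)t_s$ is as required.
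\end{proof}

\section{Admissible sheaves embed in $\oo$}\label{secembed}

Let $S$ be the space of morphisms $V\to\oo$. Call a disc \emph{rational} if its radius and the coordinates of its center are rational. We give $S$ the coarsest topology for which the maps $\phi\mapsto\phi(e)\in\oo(U)$ are continuous, for all rational discs $U$ and all $e\in V(U)$. Countably many $e$ suffice, so $S$ is a Fr\'echet space. It is stable under multiplication by the variable $w$ and under $d/dw$. We will obtain theorem \ref{embed} from Baire's theorem, after two preparations.

\begin{lemma}\label{detect}
Let $U\subseteq U'$ be discs and let $e\in V(U)$. If $\phi(e)=0$ for all $\phi\in S$, then $e=0$. If $\phi(e)$ extends holomorphically to $U'$ for all $\phi\in S$, then $e$ extends to a section over $U'$.
\end{lemma}

\begin{proof}
The first claim is immediate from theorem \ref{interp}. It shows that $s\mapsto(\phi(s))_{\phi\in S}$ embeds $V$ in the sheaf $G\mapsto\oo(G)^S$, which has unique continuation. The extensions of the functions $\phi(e)$ form a section $e'$ of the latter sheaf over $U'$. The subsheaf $V'$ generated by $V$ and $e'$ is admissible.

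Suppose that $e'_\zeta\notin V_\zeta$ for some $\zeta\in U'$. Theorem \ref{interp}, applied to $V'$, gives $\psi:V'\to\oo$ with $\psi(e')(\zeta)=1$ and $\psi(v)(\zeta)=0$ for all $v\in V_\zeta$. Then $\phi=\psi|_V/(w-\zeta)$ belongs to $S$. But $\phi(e)$ is the restriction of $\psi(e')/(w-\zeta)$, which has a pole in $U'$. This contradicts the hypothesis, so $e'$ is a section of $V$.
\end{proof}

\begin{lemma}\label{dense}
Let $U\subseteq U'$ be discs, and let $B\subseteq\oo(U)$ be either $\{0\}$ or $\oo(U')$. Let $E$ be a frame on $U$. Suppose that, for each nonzero $e\in E$, some $\phi\in S$ has $\phi(e)\notin B$. Then the morphisms $\phi$ whose induced map $\bar\phi:E\to\oo(U)/B$ is injective are dense in $S$.
\end{lemma}

\begin{proof}
We use a maximal rank argument familiar from the theory of locally linearly dependent operators (see \cite{BrS}). Choose $\phi_0$ such that $\bar\phi_0$ has maximal rank, and suppose that $e\neq0$ lies in its kernel. For every $\phi\in S$, the vector $\bar\phi(e)$ lies in the image of $\bar\phi_0$, for otherwise $\bar\phi_0+t\bar\phi$ would have larger rank for small $t\neq0$. So $\{\bar\phi(e):\phi\in S\}$ is finite-dimensional, and it is nonzero by hypothesis. The operators $d/dw$ and $w$ act on it, and their commutator is the identity. Taking traces gives a contradiction.

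Hence $\bar\phi_0$ is injective. For any $\phi$, the map $\bar\phi+t\bar\phi_0$ is then injective for all but finitely many $t\in\cc$, since one of its maximal minors is a nonzero polynomial in $t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{embed}]
For each pair of rational discs $U\subseteq U'$, write $V(U)$ as a countable union of frames $E$. Write each $E\setminus\{0\}$ as a countable union of compact sets $C$, and each $E\setminus V(U')$ as a countable union of compact sets $C'$. For $k\in\nn$, consider
\begin{align*}
Z_C&=\{\phi:\phi(e)=0\text{ for some }e\in C\},\\
Z_{C',k}&=\{\phi:\text{for some }e\in C',\ \phi(e)\text{ extends to }U'\text{ with modulus}\leq k\}.
\end{align*}
These sets are closed, by compactness and Montel's theorem. They have empty interior by lemmas \ref{detect} and \ref{dense}, applied to $E$ in the first case and to a complement of $E\cap V(U')$ in $E$ in the second. By Baire's theorem, some $\phi\in S$ lies in none of them. This $\phi$ is injective.

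Suppose that $v\in V_z$ and that $\phi(v)$ extends to $\Delta(z,R)$. Given $r<R$, choose rational discs with $z\in U\subseteq U'$ and $\Delta(z,r)\subseteq U'\Subset\Delta(z,R)$, such that $v$ is defined on $U$. The extension of $\phi(v)$ is bounded on $U'$, so $v$ extends to $U'$. We conclude by letting $r\to R$.
\end{proof}

\section{Convergence and analyticity of Taylor series}\label{secmain}

We return to a slice-open set $\Omega$ and its sheaf $V$. Let $p=z_I$ with $z\in D_I$, let $0\neq c\in\ell_I$, and write $\rho=\rho_\Omega(p)$ and $\Lambda=\Lambda(z,\rho)$. Let $s$ be the section over $\Delta(z,\rho)$ that extends $[c]_z$. For $d=\alpha c+\beta jc$, the section $s^d=\alpha s+\beta s^*$ is defined over $\Lambda$, and $\eps(s^d)=d$.

If $f$ is regular, then $f_s$ extends the germ of $f_c$ at $z$ to $\Delta(z,\rho)$, so $R_f(p)\geq\rho$. Let $h$ be the sum of the Taylor series of $f$ at $p$. Then $h_c=f_s$ and $h_{jc}=f_{s^*}$, and (\ref{series}) gives
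\begin{equation}\label{sum}
h_d=f_{s^d}\quad\text{in }\Lambda,\text{ for all }d\in\hh.
\end{equation}

\begin{proof}[Proof of theorem \ref{main}]
1. We have just seen that $R_f\geq\rho_\Omega$ on $\Osp$, and on free components this is clear. Let $p\in\an^*(\Omega)$. Then $z\in\Lambda$, so the points $q=w_J\in\Ov$ with $w\in\Lambda$ form a Euclidean neighborhood of $p$. Take such a $q$ and $0\neq d\in\ell_J$. Let $t$ be a section that extends $[d]_w$ along the segment $[w,\re w]$, which lies in $\Lambda$. Since $\eps(t)=d=\eps(s^d)$, the sections $t$ and $s^d$ have the same germ at the real point $\re w$, and hence at $w$. By (\ref{sum}), $f_d(w)=h_d(w)$, that is, $f(q)=h(q)$.

2. Take $\phi$ as in theorem \ref{embed}. By proposition \ref{basic}, there is a regular $f$ on $\Osp$ with $\pr f_t=\phi(t)$ for all sections $t$. On each free component $G\subset L_I$, let $f$ be an $L_I$-valued holomorphic function whose radius of convergence at every point is the distance to $\partial G$. Such a function exists because every plane domain is a domain of holomorphy \cite[Chapter 5]{Rem}.

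Then $R_f=\rho_\Omega$ on the free components. For $p=z_I\in\Osp$, the germ $\phi([c]_z)=\pr f_c$ extends to $\Delta(z,R_f(p))$, and therefore so does $[c]_z$. Thus $R_f=\rho_\Omega$ everywhere.

Now suppose that $f$ is quaternionic analytic at $p$. Its Taylor series converges in a Euclidean neighborhood of $p$, which forces $\rho_\Omega(p)=R_f(p)>2|\im p|$. In particular, $p\in\Osp$. Choose an open neighborhood $U\subseteq\Omega$ of $p$ on which $f=h$, consisting of points $q=w_J$ with $w\in\Lambda$. For such a $q$ and $0\neq d\in\ell_J$, formula (\ref{sum}) shows that $f_d=f_{s^d}$ near $w$.

Hence $f_d$ continues holomorphically along $[w,\re w]$. If $q$ belonged to a free component, this segment would reach the boundary of that component, and $R_f$ would stay bounded away from zero as the boundary is approached. This contradicts the choice of $f$. So $q\in\Osp$ and $\phi([d]_w)=\phi(s^d_w)$. As $\phi$ is injective, $[d]_w=s^d_w$, and $s^d$ extends $[d]_w$ along the segment. We have proven that $U\subseteq\Ov$, so $p\in\an^*(\Omega)$.
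\end{proof}

Inside $\Sigma(p,\rho)$ the Taylor series converges, but not necessarily to $f$. The set where it always does can be identified as well. We keep the notation above, with $s^c=s$ defined on the whole disc.

\begin{prop}
Let $p\in\Osp$ and $q=w_J\in\Omega$. Suppose either that $w\in\Lambda$ and $0\neq d\in\ell_J$, or that $w\in\Delta(z,\rho)$, $J=I$ and $d=c$. Then every regular function is the sum at $q$ of its Taylor series at $p$ if and only if $q\in\Osp$ and $[d]_w=s^d_w$.
\end{prop}

\begin{proof}
Sufficiency follows from $h_d=f_{s^d}$. If $q$ lies in a free component, the characteristic function of that component is a counterexample. If $q\in\Osp$ and $v=[d]_w-s^d_w\neq0$, then theorem \ref{interp} and proposition \ref{basic} give a regular $f$ with $\pr f_v(w)=1$. For this $f$ we have $f(q)\neq h(q)$.
\end{proof}

We can now tell when the radius found in \cite{GS} is optimal. Recall from \cite{DJRS} that $\Omega$ is \emph{2-path-symmetric} if every path that starts on $\rr$ and lies in two sets $D_I,D_J$ with $I\neq J$ lies in all of them.

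\begin{corollary}
The equality $\rho_\Omega=\delta_\Omega$ holds throughout $\Omega$ if and only if $\Omega$ is 2-path-symmetric.
\end{corollary}

\begin{proof}
Suppose that $\rho_\Omega=\delta_\Omega$, and let $\gamma\subset D_I\cap D_J$ start on $\rr$, with $I\neq J$. Given $K\in\s$ and $0\neq d\in\ell_K$, write $d=\eps(m)$ with $m$ supported in $\{I,J\}$. As long as $\gamma$ stays in $D_K$, we have $[d]=[m]$ along it. Hence $\delta_\Omega(\gamma(t)_K)=\rho_\Omega(\gamma(t)_K)\geq\dist(\gamma,\cc\setminus D_m)>0$, and $\gamma$ never leaves $D_K$.

Conversely, let $\Omega$ be 2-path-symmetric. Let $C$ be the set of endpoints of the paths that start on $\rr$ and lie in all $D_I$. If $m$ has at least two nonzero entries, any component of $D_m$ that meets $C$ lies in $C$. So the family equal to $M_w\cap\ker\eps$ for $w\in C$, and to $0$ elsewhere, satisfies (R1) and (R2). Thus $N_w=0$ for $w\notin C$.

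Let $p=z_I\in\Osp$, and suppose that $\Delta(z,\rho)$ contains a boundary point $w$ of the component $G$ of $D_I\cap\Delta(z,\rho)$ through $z$. Then $w\notin D_I$. Near $w$ we have $s=[m]$ with $m_I=0$ and $\eps(m)=c$, so $m$ has at least two nonzero entries. At points $w'\in G$ close to $w$ we have $0\neq m-\langle c\rangle\in N_{w'}$. Hence $w'\in C$, and then $w\in C\subseteq D_I$, a contradiction. Therefore $\Delta(z,\rho)\subseteq D_I$. The lens $\Lambda$ lies in $D_I\cap D_{-I}$, hence in every $D_J$, and $\Sigma(p,\rho)\subseteq\Omega$. On free components the equality is clear.
\end{proof}

The next example shows that $\rho_\Omega$ is not determined by the shapes of the slices alone, even for $\sigma$-open sets.

\begin{example}
For $t\in\cc$, put $c(t)=1+tj$, and let $I(t)$ be the unit with $c(t)\in\ell_{I(t)}$. Take six distinct complex numbers $a_k,b_k$, with $k=1,2,3$. Let $P=\{0\leq\im z<1\}$ and $A_k=\{x+i:k<x<k+1\}$. Define
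$$G_{I(b_k)}=P\cup A_k\cup\{\im z>1\},\qquad G_{I(a_k)}=P\cup\bigcup_{l\neq k}A_l\cup\{1<\im z<4\},$$
and $G_I=P$ for all other $I$. The set $\Omega=\{z_I:z\in G_I\}$ is $\sigma$-open. At $p=3I(a_1)$, we claim that $\rho_\Omega(p)=1$ if
\begin{equation}\label{six}
(b_1-a_3)(b_2-a_1)(b_3-a_2)=(b_1-a_2)(b_2-a_3)(b_3-a_1),
\end{equation}
as happens when $b_k=-a_k$, and that $\rho_\Omega(p)\geq2$ otherwise.

Indeed, for $w\in A_1$ the space $M_w\cap\ker\eps$ is spanned by
$$r_1=(a_2-a_3)\langle c(b_1)\rangle-(b_1-a_3)\langle c(a_2)\rangle+(b_1-a_2)\langle c(a_3)\rangle.$$
Permuting the indices cyclically gives $r_2$ and $r_3$. By (R2), each $r_k$ is a relation in $\{1<\im z<4\}$. The family equal to $M_w\cap\ker\eps$ for $\im w\leq1$, and to $M_w\cap\operatorname{span}(r_1,r_2,r_3)$ for $\im w>1$, satisfies both rules. So there are no other relations in that strip. Up to nonzero factors, the $r_k$ express the sections $[c(b_k)]$ in terms of the $[c(a_l)]$ through the matrix
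$$\begin{pmatrix}0&b_1-a_3&a_2-b_1\\ a_3-b_2&0&b_2-a_1\\ b_3-a_2&a_1-b_3&0\end{pmatrix},$$
which is singular exactly when (\ref{six}) holds. If it is invertible, then $[c(a_1)]$ is a combination of the $[c(b_k)]$ and extends to $\{\im z>1\}$. If it is singular, a nonzero vector in its kernel has nonzero first entry, so $(1,0,0)$ is not in its row space. Since $V_{4i}$ is spanned by the $[c(b_k)]$, the section $[c(a_1)]$ does not extend to $4i$.
\end{example}

\section{Analyticity on Euclidean domains}\label{seceuclid}

From now on, $\Omega$ is open in the Euclidean topology. Set $Y_z=\{I\in\s:z\in D_I\}$.

\begin{definition}
Let $(\sim_z)_{z\in\cc}$ be the smallest family of equivalence relations on the sets $Y_z$ such that:
\begin{itemize}
\item[(H1)] for real $x$, any two elements of $Y_x$ are equivalent;
\item[(H2)] if $I\sim_zJ$, then $I\sim_wJ$ for all $w$ in the component of $D_I\cap D_J$ containing $z$.
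\end{itemize}
Let $X$ be the space obtained from the disjoint union of the sets $D_I$ by identifying $z\in D_I$ with $z\in D_J$ whenever $I\sim_zJ$.
\end{definition}

By (H2), $X$ is Hausdorff and each $D_I$ embeds in it as an open set. So $X$ is a Riemann domain over $\cc$, possibly disconnected. The idea of propagating the agreement of two slices along common paths is taken from \cite{GhS}, where an equivalence relation of this kind defines hinged domains. Riemann domains glued from slices also appear in \cite{DJRS} and, for slice Fueter-regular functions, in \cite{DRZY}. The next result shows that the relations $\sim_z$ account for all the linear relations among the slices.

\begin{prop}\label{classes}
An element $m\in M_z$ belongs to $N_z$ if and only if its entries sum to zero over each class of $\sim_z$. Taking these sums identifies $V_z$ with a direct sum of copies of $\hh$, one for each point of $X$ over $z$.
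\end{prop}

\begin{proof}
By (H2), the partition of the support of $m$ into classes is constant along each component of $D_m$. Hence the family described in the statement satisfies (R1) and (R2), and it contains $N_z$.

For the converse, let $z\in D_I$. Choose a compact connected neighborhood $K\subset D_I$ of $z$ that meets $\rr$. Since $\Omega$ is open, $K\subset D_J$ for all $J$ in a neighborhood $\mathcal U$ of $I$. In particular,
\begin{equation}\label{near}
J\sim_wI\quad\text{for all }w\in K\text{ and }J\in\mathcal U.
\end{equation}
For $w\in K$, every $m$ supported in $\mathcal U$ with $\eps(m)=0$ lies in $N_w$. So there is a unique linear map $\tau_{w,I}:\hh\to V_w$ with $\tau_{w,I}(d)=[d]_w$ for all $d\in\ell_J$ and all $J$ close to $I$. For each $d\in\hh$, the map $w\mapsto\tau_{w,I}(d)$ is a section over $D_I$, and its image under $\eps$ is $d$.

The condition $\tau_{z,I}=\tau_{z,J}$ defines equivalence relations. They satisfy (H1) by proposition \ref{basic}, and (H2) by unique continuation. Thus $\tau_{z,I}$ depends only on the class $\xi$ of $I$, and
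$$\sum_{J\in\xi}[m_J]_z=\tau_{z,I}\Big(\sum_{J\in\xi}m_J\Big).$$
This proves the converse. By (\ref{near}), each class contains at least two units, so every quaternion occurs as a sum over it.
\end{proof}

\begin{proof}[Proof of theorem \ref{euclid}]
Let $z\in D_I$ and $0\neq c\in\ell_I$. A lift $w\mapsto\xi(w)$ of $\Delta(z,r)$ to $X$, passing through the class of $I$, gives the section $w\mapsto\tau_{w,J}(c)$ with $J\in\xi(w)$. This section extends $[c]_z$. Conversely, let $s$ extend $[c]_z$ to $\Delta(z,r)$. Locally $s=[m]$. So, by proposition \ref{classes} and (H2), the points of $X$ at which $s$ has a nonzero component form a finite covering of the disc. This covering has one point over $z$, and hence it is a lift of the disc. This proves the first statement.

Let $A=\{p\in\Omega:2|\im p|<\rho_\Omega(p)\}$. It contains $\an^*(\Omega)$ and misses the free components. It is contained in $\Ov$, because $\Delta(z,r)$ contains $[z,\re z]$ when $r>|\im z|$. It remains to show that $A$ is open. For $z\in D_I$, (\ref{near}) and the first statement give $\rho_\Omega(w_J)\geq\rho_\Omega(z_I)-|w-z|$ for $(w,J)$ close to $(z,I)$. So $A$ is a neighborhood of each of its non-real points. If $p\in A$ is real and the Euclidean ball of center $p$ and radius $r$ lies in $\Omega$, then $\rho_\Omega(q)\geq r-|q-p|$ in that ball, and $p$ is again an interior point of $A$.
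\end{proof}

The extension theorems of \cite{GS21,GhS} give sufficient conditions for extension to the symmetric completion. The exact condition is the following.

\begin{corollary}\label{extension}
Let $\Omega$ be a domain that meets $\rr$. Every regular function on $\Omega$ extends regularly to $\widetilde\Omega$ if and only if $\Omega=\Osp$ and $X$ has at most one point over each $z\in\cc$. In this case $\rho_\Omega=\delta_{\widetilde\Omega}$ on $\Omega$, and $\an^*(\Omega)=\Omega\cap\an(\widetilde\Omega)$.
\end{corollary}

\begin{proof}
The set $D=\{z:z_I\in\widetilde\Omega\}$ does not depend on $I$. It is open and connected, and it meets $\rr$. If the condition holds, then $X=D$, and the sections $\tau_{\cdot,I}(d)$ glue to a section $\tau(d)$ over $D$. Lemma \ref{scalar}, applied on $\widetilde\Omega$ to $g_d=\pr f_{\tau(d)}$, extends $f$. The two formulas follow from theorem \ref{euclid}.

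Conversely, suppose that every regular function extends. The characteristic function of $\Omega\setminus\Osp$ is regular and vanishes at the real points. Its extension is therefore zero, so $\Omega=\Osp$. Let $f$ correspond to an injective morphism $\phi:V\to\oo$, and let $F$ be its extension. If $m\in M_z$ and $\eps(m)=0$, then $F_m$ vanishes on $D\cap\rr$, and hence on $D$. So $\phi([m]_z)=0$ and $m\in N_z$. Thus $\dim V_z\leq2$, and proposition \ref{classes} applies.
\end{proof}

Since the classes are open by (\ref{near}), the condition holds whenever $\Omega=\Osp$ and the sets $Y_z$ are connected, as for $\hh\setminus\{i\}$. We end with a domain for which it fails, a simplified relative of the counterexample in \cite{DR}.

\begin{example}
Let $\mathcal U_+,\mathcal U_-$ be disjoint nonempty open subsets of $\s$, and let $\Gamma_\pm=2i\pm[0,+\infty)$. Put $G_I=\{\im z\geq0\}\setminus\Gamma_\pm$ for $I\in\mathcal U_\pm$, and $G_I=\{0\leq\im z<1\}$ for the other units. Then $\Omega=\{z_I:z\in G_I\}$ is a domain with connected slices, and $\widetilde\Omega=\hh\setminus2\s$.

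Write $z=x+iy$ with $y\geq0$. The space $X$ has no point over $2i$, and one point over every other $z$ with $y\leq2$. Over $\{y>2\}$ it has two sheets $\mathcal U_\pm$, and the sheet $\mathcal U_\pm$ is attached to the rest along $\Gamma_\mp\setminus\{2i\}$ only. Indeed, these identifications are forced by (H1) and (H2), and they satisfy both rules. The lower half plane is symmetric. A disc that avoids $\pm2i$ crosses each of the lines $\im z=\pm2$ along at most one of its two rays. Consequently,
$$\rho_\Omega(z_I)=\begin{cases}|z-2i|&\text{if }y\leq2,\\ \dist(z,\Gamma_\pm)&\text{if }y>2\text{ and }I\in\mathcal U_\pm.\end{cases}$$
Since $\an(\widetilde\Omega)=\{z_I:|z-2i|>2y\}$, theorem \ref{euclid} gives
$$\an^*(\Omega)=\big(\Omega\cap\an(\widetilde\Omega)\big)\setminus\bigcup_\pm\{z_I:y>2,\ \pm x\geq0,\ I\in\mathcal U_\pm\}.$$
On the other hand, $\delta_\Omega(z_I)\leq y+1$, because $x+J\notin\Omega$ for $J\notin\mathcal U_+\cup\mathcal U_-$. Thus $\an(\Omega)$ lies in $\{|\im q|<1\}$, whereas $\an^*(\Omega)$ contains points arbitrarily far from $\rr$. For $I\in\mathcal U_+$, the point $-10+3I$ belongs to $\an^*(\Omega)\setminus\an(\Omega)$, and the point $10+3I$ belongs to $\Omega\cap\an(\widetilde\Omega)$ but not to $\an^*(\Omega)$.
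\end{example}

\end{document}
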